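\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Dimensionally exotic maps to three-dimensional compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A map $f:X\to Y$ of compacta is dimensionally exotic if $\dim(Y\times f^{-1}(y))<\dim X$ for all its values $y$. Dranishnikov and Levin proved that the domain of such a map is a Boltyanskii compactum, and that each Boltyanskii compactum of dimension at least $6$ has an exotic map to some $4$-dimensional compactum. They left open the cases of $5$-dimensional domains and of $3$-dimensional targets. We settle both: there is a single $3$-dimensional compactum to which every Boltyanskii compactum of dimension at least $5$ has an exotic map. Neither number can be lowered. In dimension $4$ we show that the dimension type of a Boltyanskii compactum guarantees an exotic map exactly when the rational dimension is $1$.

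\bigskip\noindent
{\bf Math. Subj. Class.:} 55M10 (54F45, 55S35)
\end{abstract}

\section{Introduction}

All spaces below are separable and metrizable, and all maps are continuous. A {\em compactum} is a compact space, a {\em Peano continuum} is a connected and locally connected compactum, and $\dim$ is the covering dimension.

By the Hurewicz theorem, a map $f:X\to Y$ of compacta has a fiber $F$ with $\dim X\le\dim Y+\dim F$. The dimension of $Y\times F$ can be smaller than this sum, so one may ask for a fiber with $\dim X\le\dim(Y\times F)$. Following Dranishnikov and Levin \cite{DL2}, we call $f$ {\em dimensionally exotic}, or just {\em exotic}, if it has no such nonempty fiber.

Exotic maps were discovered in \cite{DL1}, with domains of every dimension $n\ge4$. They are tied to the {\em Boltyanskii compacta}, that is, to the finite dimensional compacta $X$ with $\dim(X\times X)<2\dim X$. The following theorem summarizes what was known; $\dim_\q$ denotes the rational cohomological dimension.

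\begin{theorem}[Dranishnikov--Levin \cite{DL1,DL2}]\label{known}
Let $X$ be a compactum of finite dimension $n$.
\begin{itemize}
\item[(i)] If $X$ admits an exotic map, then $X$ is a Boltyanskii compactum and $n\ge4$.
\item[(ii)] If $X$ is a Boltyanskii compactum, $n\ge5$ and $\dim_\q X\le n-4$, then $X$ has an exotic map to a compactum of dimension $\dim_\q X+1$.
\item[(iii)] If $X$ is a Boltyanskii compactum and $n\ge6$, then $X$ has an exotic map to a $4$-dimensional compactum.
\item[(iv)] If $n\ge4$ and $X$ contains an $(n-1)$-cube, then $X$ has no exotic map to a compactum of dimension $\le2$. For $n=4$ it has no exotic map at all.
\end{itemize}
\end{theorem}

Part (iii) is the main theorem of \cite{DL2}. That paper leaves two questions about it: whether $n=5$ can be allowed, and whether the target can be made $3$-dimensional. We answer both affirmatively, with a target that does not depend on $X$.

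\begin{theorem}\label{main}
For every $m\ge3$ there is an $m$-dimensional compactum $Y_m$ such that every Boltyanskii compactum $X$ with $\dim X\ge m+2$ admits a dimensionally exotic map $X\to Y_m$.
\end{theorem}

The case $m=4$ contains Theorem \ref{known}(iii). The range of dimensions in Theorem \ref{main} is exact.

\begin{corollary}\label{range}
{\rm(i)} A compactum of finite dimension $\ge5$ admits an exotic map if and only if it is a Boltyanskii compactum, and then it admits one to $Y_3$.

{\rm(ii)} Let $n\ge2$ and $m\ge0$. Every $n$-dimensional Boltyanskii compactum has an exotic map to an $m$-dimensional compactum if and only if $3\le m\le n-2$.
\end{corollary}

There remain $2$-dimensional targets, the only ones possible for a $4$-dimensional domain. Here we determine exactly what the cohomological dimensions of the domain imply. The {\em dimension type} of a compactum is the list of these dimensions (see Section \ref{cd}); compacta of a given type are understood to be finite dimensional.

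\begin{theorem}\label{types}
Let $D$ be the dimension type of a Boltyanskii compactum of dimension $n\ge4$.
\begin{itemize}
\item[(i)] Some compactum of type $D$ has an exotic map to a $2$-dimensional compactum.
\item[(ii)] If $D(\q)=1$, then every compactum of type $D$ has such a map.
\item[(iii)] If $D(\q)\ge2$, then some Peano continuum of type $D$ has no such map.
\end{itemize}
In particular, for $n=4$, all compacta of type $D$ admit exotic maps if and only if $D(\q)=1$.
\end{theorem}

For $n\ge5$, part (ii) is a case of Theorem \ref{known}(ii); the new case is $n=4$.

Our strategy for Theorem \ref{main} comes from \cite{DL1,DL2}. One splits off a suitable $\sigma$-compact set $A\subset X$ and looks for a map that has few points of $A$ in each fiber and whose target has small rational dimension. What is new is the construction of this map.

\begin{theorem}\label{separation}
For every $m\ge3$ there is a compactum $Y_m$ with $\dim Y_m\le m$ and $\dim_\q Y_m\le m-1$ that has the following property. Let $X$ be any compactum and let $A\subset X$ be a countable union of compacta $A_i$ with $\dim A_i\le m-1$ and $\dim_\q A_i\le m-2$. Then some map $X\to Y_m$ is one-to-one on $A$.
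\end{theorem}

The target in \cite{DL2} is modeled on Dranishnikov's $4$-dimensional ANRs that violate the logarithmic law for products \cite{Dr1}. It was suggested there that the case $n=5$ might be related to the open problem of finding such ANRs in dimension $3$. We avoid that problem, and make no claim about it. Instead we show by obstruction theory that a Moore space such as $\mathbb RP^2$ can be contracted inside a $3$-dimensional compactum of rational dimension $2$ (Proposition \ref{contract}). The points of $A$ are then separated by attaching mapping cylinders, in the spirit of the embeddings into products of dendrites due to Bowers \cite{Bo} and Sternfeld \cite{St}.

Section \ref{cd} contains background material and the proof of Theorem \ref{types}(iii). The tools for constructing maps are developed in Section \ref{aux}. Theorems \ref{main} and \ref{separation} are proved in Section \ref{proofmain}, and the rest of Theorem \ref{types} in Section \ref{prooftypes}.

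\section{Cohomological Dimension}\label{cd}

General references for this section are \cite{Ku,Dr3}, and the notation is that of \cite{DL1}. Cohomology is \v Cech cohomology, with integer coefficients unless others are shown. The inequality $\dim_GX\le k$ means that $H^{k+1}(X,F;G)=0$ for all closed $F\subset X$. Upper bounds for $\dim$ and for $\dim_G$ pass to closed subsets, to countable unions of closed subsets, and to limits of inverse sequences of compacta.

The Bockstein groups are $\q$ and, for each prime $p$, the cyclic group $\z_p$, the quasicyclic group $\z_{p^\infty}$ and the localization $\z_{(p)}$. The {\em dimension type} $d_X$ of a finite dimensional compactum is the function $G\mapsto\dim_GX$ on these groups. Such a function $D$ is either zero or everywhere positive, and at each prime $p$ it follows one of three patterns:
\[
\begin{array}{l|ccc}
\text{notation}&D(\z_p)&D(\z_{p^\infty})&D(\z_{(p)})\\ \hline
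D(p)=k&k&k&k=D(\q)\\
D(p)=k^+&k&k&\max\{D(\q),k+1\}\\
D(p)=k^-&k&k-1&\max\{D(\q),k\}
\end{array}
\]
Any bounded function with these properties is called a dimension type. Types are compared pointwise, and an integer stands for a constant type.

To form $D_1\boxplus D_2$ or $D_1\oplus D_2$, add the values at $\q$ and add the numbers $k$ at each prime. An absent sign is neutral and equal signs are kept. Opposite signs give $-$ for $\boxplus$ and $+$ for $\oplus$. The type $B_n$ is given by $B_n(\q)=n-1$ and $B_n(p)=(n-1)^+$ for all $p$.

\begin{theorem}[Alexandroff, Bockstein; see \cite{Ku,Dr3,DL1}]\label{bockstein}
Let $X$ and $Y$ be finite dimensional compacta.
\begin{itemize}
\item[(i)] $\dim X=\dim_\z X$. For a subring $R\subset\q$, $\dim_RX$ is the largest of $\dim_\q X$ and the numbers $\dim_{\z_{(q)}}X$, where $q$ runs over the primes not invertible in $R$.
\item[(ii)] $d_{X\times Y}=d_X\boxplus d_Y$.
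\item[(iii)] If $\dim X=n$, then $X$ is a Boltyanskii compactum if and only if $d_X\le B_n$.
\end{itemize}
\end{theorem}

\begin{theorem}[Dranishnikov \cite{Dr1,Dr2}]\label{realization}
Every dimension type is the type of a finite dimensional compactum.
\end{theorem}

The next statement combines Dranishnikov's decomposition theorem \cite{Dr2,DL1} with Olszewski's completion theorem \cite{Ol}, as in \cite[Section 4]{DL2}.

\begin{theorem}\label{decomposition}
Let $X$ be a finite dimensional compactum with $d_X\le D_1\oplus D_2+1$. Then there is a $\sigma$-compact set $A\subset X$ such that all compact subsets of $A$ have type $\le D_1$ and all compact subsets of $X\setminus A$ have type $\le D_2$.
\end{theorem}

\begin{theorem}[see \cite{Ku,LL,DL1}]\label{hurewicz}
Let $f:X\to Y$ be a map of finite dimensional compacta and $G$ a Bockstein group. Some fiber $F$ satisfies $\dim_GX\le\dim Y+\dim_GF$. If all fibers are $0$-dimensional, then $\dim_GX\le\dim_GY$.
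\end{theorem}

Since a nonzero type is at least $1$, multiplying by a compactum of positive dimension raises dimension by at least $1$. Together with the Hurewicz theorem, this shows that every exotic map $X\to Y$ with $\dim X<\infty$ satisfies
\begin{equation}\label{bounds}
2\le\dim Y\le\dim X-2.
\end{equation}

The following two propositions express the strategy of \cite{DL1,DL2} in the form we need.

\begin{proposition}\label{product}
Let $S$ be a set of primes and $R=\z[1/p:p\in S]$. Let $Y$ and $F$ be compacta with $\dim Y\le m$, $\dim_RY\le m-1$, $\dim F\le k$, and $\dim_{\z_p}F\le k-1$ for all $p\in S$. Then $\dim(Y\times F)\le m+k-1$.
\end{proposition}

\begin{proof}
Let $U\subset Y$ and $V\subset F$ be open. Each element of $H^m_c(U)$ is killed by a product of primes from $S$, and $H^k_c(V)$ is divisible by these primes. Hence $H^{m+k}_c(U\times V)=H^m_c(U)\otimes H^k_c(V)=0$. Since $\dim(Y\times F)\le m+k$, the Mayer--Vietoris sequence and a direct limit show that $H^{m+k}_c$ vanishes for every open subset of $Y\times F$.
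\end{proof}

\begin{proposition}\label{fibers}
Let $X$ be an $n$-dimensional Boltyanskii compactum and $2\le m\le n-2$. There is a $\sigma$-compact set $A\subset X$ with the following properties.
\begin{itemize}
\item[(a)] Compact subsets of $A$ have dimension $\le m-1$. If $m\ge3$, they also have rational dimension $\le m-2$.
\item[(b)] If a map defined on $X$ is one-to-one on $A$, then each of its fibers $F$ satisfies $\dim F\le n-m$ and $\dim_{\z_p}F\le n-m-1$ for all primes $p$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $D_2(\q)=n-m$ and $D_2(p)=(n-m-1)^+$ for all $p$. For $m\ge3$ put $D_1(\q)=m-2$ and $D_1(p)=(m-1)^-$ for all $p$; for $m=2$ put $D_1=1$. In both cases $D_1\oplus D_2+1$ equals $(n-1)^+$ at each prime and is at least $n-1$ at $\q$. So it is $\ge B_n\ge d_X$, and Theorem \ref{decomposition} gives a set $A$ satisfying (a).

A fiber $F$ as in (b) has at most one point in $A$. Therefore $F$ is the union of at most one point and countably many compact subsets of $X\setminus A$. Thus $d_F\le D_2$, which is (b).
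\end{proof}

From now on a {\em complex} is a finite simplicial complex, unless stated otherwise, and $K^{(i)}$ is the $i$-skeleton of $K$. Consider an inverse sequence of metrized complexes $K_j$ with bonding maps $\omega^j_i:K_j\to K_i$. We call it {\em fine} if $\diam\omega^j_i(\sigma)<2^{-j}$ for all $i\le j$ and all simplexes $\sigma$ of $K_j$. In an inductive construction this is arranged by subdividing $K_j$ before defining $K_{j+1}$. We recall a standard estimate.

\begin{proposition}\label{fine}
Let $W$ be the limit of a fine sequence of complexes $K_j$ of dimension $\le k$. Suppose that, for infinitely many $j$, the homomorphism
\[
H^k(K_j,M;G)\to H^k\bigl(K_{j+1},(\omega^{j+1}_j)^{-1}(M);G\bigr)
\]
is zero for all subcomplexes $M\subset K_j$. Then $\dim W\le k$ and $\dim_GW\le k-1$.
\end{proposition}

\begin{proof}
The first inequality is clear. Let $\omega_i:W\to K_i$ be the projections and let $F\subset W$ be closed. By continuity, a class in $H^k(W,F;G)$ comes from $H^k(K_i,U;G)$ for some $i$ and some closed neighborhood $U$ of $\omega_i(F)$. Let $M$ be the union of the simplexes of $K_j$ meeting $\omega_j(F)$. For large $j$ we have $\omega^j_i(M)\subset U$. Then $(W,F)\to(K_i,U)$ factors through $(K_{j+1},(\omega^{j+1}_j)^{-1}(M))\to(K_j,M)$, so the class is zero.
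\end{proof}

We turn to an obstruction to exotic maps with $2$-dimensional targets. It applies, for example, to every simply connected Peano continuum of finite dimension.

\begin{proposition}\label{obstruction}
Let $X$ be a Peano continuum and $p$ a prime such that $\dim X=\dim_{\z_{(p)}}X=n<\infty$ and $H^1(X;\z_{p^\infty})=0$. Then $X$ has no exotic map to a $2$-dimensional compactum.
\end{proposition}

\begin{proof}
Let $f:X\to Y$ be a map with $\dim Y=2$, and write $G=\z_{p^\infty}$.

Suppose first that $\dim_GY=2$. The table above then forces $d_Y(p)=2$, with no sign. Theorem \ref{hurewicz} gives a fiber $F$ with $\dim_{\z_{(p)}}F\ge n-2$. By Theorem \ref{bockstein}(ii), $\dim_{\z_{(p)}}(Y\times F)\ge n$, so $f$ is not exotic.

Suppose now that $\dim_GY\le1$. Let $X\to T\to Y$ be the monotone-light factorization of $f$. Then $T$ is a Peano continuum, $\dim T\le2$, and $\dim_GT\le1$ by Theorem \ref{hurewicz}. The surjection $X\to T$ has connected fibers, so $H^1(T;G)$ embeds in $H^1(X;G)=0$ by the Vietoris--Begle theorem. If $T$ contained a simple closed curve $J$, then $G=H^1(J;G)$ would embed in $H^2(T,J;G)=0$. Hence $T$ is a dendrite and $\dim T\le1$. So some fiber of $X\to T$ has dimension $\ge n-1$. It lies in a fiber $F$ of $f$, and $\dim(Y\times F)\ge n$.
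\end{proof}

\begin{proof}[Proof of Theorem \ref{types}(iii)]
Choose a prime $p$ with $D(\z_{(p)})=n$, so that $D(p)=(n-1)^+$, and write $G=\z_{p^\infty}$. By Proposition \ref{obstruction} it suffices to find a Peano continuum $Z$ with $d_Z=D$ and $H^1(Z;G)=0$.

We first need a substitute for a triangle $\Delta$, namely a variant of the Pontryagin disk. Let $q_0,q_1,\dots$ list the primes other than $p$, each infinitely often. Build a fine sequence starting from a subdivision $K_0$ of $\Delta$. To obtain $K_{j+1}$, replace each $2$-simplex $\tau$ of $K_j$ by a disk whose boundary is wrapped $q_j$ times around $\partial\tau$. The bonding map is the identity on $K_j^{(1)}$ and is $z\mapsto z^{q_j}$ on the new disks. Let $\Pi$ be the limit; it contains $\partial\Delta$.

The preimages in $\Pi$ of the simplexes of $K_j$ are continua whose diameters tend to $0$ as $j\to\infty$. So $\Pi$ is a Peano continuum by Sierpi\'nski's criterion. On cellular cochains the bonding map is the identity in degrees $0$ and $1$, and multiplication by $q_j$ in degree $2$. Hence the projection induces an isomorphism
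\begin{equation}\label{disk}
H^*(\Delta,\partial\Delta;G)\cong H^*(\Pi,\partial\Delta;G),
\end{equation}
and Proposition \ref{fine} gives $\dim\Pi\le2$ and $\dim_{\z_q}\Pi\le1$ for $q\ne p$. The type $D$ is at least $2$ on $\q$, on every $\z_{(q)}$, on $\z_p$ and on $\z_{p^\infty}$. It follows that $d_\Pi\le D$.

Embed a compactum $X_0$ of type $D$ in a cube $I^N$. Take a locally finite triangulation of $I^N\setminus X_0$ in which the diameters of the simplexes tend to $0$. Let $Z^i$ be the compactum formed by $X_0$ and the $i$-skeleton. The groups $H^*(Z^i,Z^{i-1};G)$ are concentrated in degree $i$. So $H^2(I^N,Z^2;G)=0$, and therefore $H^1(Z^2;G)=0$. Moreover, $Z^1$ is a Peano continuum. Indeed, a segment with endpoints in $Z^1$ can be pushed to a path in $Z^1$, fixing its endpoints and its points in $X_0$, and moving every other point within a simplex. Short segments issuing from $X_0$ yield small paths in this way.

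Enumerate the triangles of $Z^2$. Let $Z_j$ be obtained from $Z^2$ by replacing the first $j$ triangles by copies of $\Pi$, and let $Z$ be the inverse limit of the $Z_j$. By (\ref{disk}) and continuity, $H^1(Z;G)=0$. The space $Z$ is the union of $Z^1$ and a sequence of copies of $\Pi$ that meet $Z^1$ and have diameters tending to $0$. Hence $Z$ is a Peano continuum. By the countable sum theorem, $\dim Z=n$ and $d_Z=D$.
\end{proof}

\section{Auxiliary propositions and constructions}\label{aux}

We use the classical Pontryagin modification. Fix $k\ge2$ and $d\ge1$, and let $K$ be a complex with $\dim K\le k$. For each $k$-simplex $\tau$, choose a simplicial map of degree $d$ from a subdivision of $\partial\tau$ to a $(k-1)$-sphere $S_\tau$. Let $\tau[d]$ be its simplicial mapping cylinder. Replacing every $\tau$ by $\tau[d]$ gives a polyhedron $K[d]\supset K^{(k-1)}$, the {\em modification of $K$ in dimension $k$}.

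There is a projection $\pi:K[d]\to K$ that is the identity on $K^{(k-1)}$ and sends $\tau[d]\setminus\partial\tau$ into the interior of $\tau$. For a subcomplex $M$ we write $M[d]=\pi^{-1}(M)$. In particular $\sigma[d]=\sigma$ for simplexes of dimension $<k$. We only use triangulations of $K[d]$ in which all sets $\sigma[d]$ are subcomplexes.

The polyhedron $\tau[d]$ deformation retracts to $S_\tau$, and $H^k(\tau[d],\partial\tau;G)=G/dG$. The group $H^k(K[d],M[d];G)$ is a quotient of a direct sum of such groups. So for a subring $R\subset\q$ in which $d$ is invertible,
\begin{equation}\label{vanish}
H^k(K[d],M[d];R)=0\quad\text{for every subcomplex }M\subset K.
\end{equation}

The following lifting property is well known; compare \cite{DL1,Le}.

\begin{proposition}\label{lifting}
Let $R\subset\q$ be a subring and $Z$ a compactum with $\dim_RZ\le k-1$. Assume that $k=2$ or $\dim Z\le k$. For every map $\phi:Z\to K$ there are an integer $d\ge1$, invertible in $R$, and a map $\phi':Z\to K[d]$ such that $\phi'(\phi^{-1}(\sigma))\subset\sigma[d]$ for all simplexes $\sigma$ of $K$.
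\end{proposition}

\begin{proof}
Put $\phi'=\phi$ over $K^{(k-1)}$. For a $k$-simplex $\tau$, the obstruction to extending $\phi^{-1}(\partial\tau)\to\partial\tau$ over $\phi^{-1}(\tau)$ lies in $H^k(\phi^{-1}(\tau),\phi^{-1}(\partial\tau))$. This group vanishes after tensoring with $R$. So one integer $d$, invertible in $R$, kills all these finitely many obstructions. The composition $\phi^{-1}(\partial\tau)\to\partial\tau\to S_\tau$ then extends over $\phi^{-1}(\tau)$, by Hopf's extension theorem if $\dim Z\le k$, and because $S^1=K(\z,1)$ if $k=2$. By homotopy extension, $\phi'$ extends to a map $\phi^{-1}(\tau)\to\tau[d]$.
\end{proof}

The key observation is that a simply connected complex without relative cycles in the top dimension can be mapped back into its own modification.

\begin{proposition}\label{section}
Let $m\ge3$. Let $N$ be a simply connected complex with $\dim N\le m$, and $N_0$ a subcomplex with $\dim N_0\le m-1$. Suppose that $d\cdot H^m(N,N_0)=0$, and form $N[d]$ in dimension $m$. Then the inclusion $N_0\to N[d]$ extends to a map $N\to N[d]$.
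\end{proposition}

\begin{proof}
Since $m\ge3$, the skeleton $N^{(m-1)}$ and all the sets $\tau[d]$ are simply connected. By van Kampen's theorem so is $N[d]$. Put $G=\pi_{m-1}(N[d])$. The obstruction cochain $c\in C^m(N,N_0;G)$ of the inclusion $N^{(m-1)}\to N[d]$ is given by
\[
c(\tau)=[\partial\tau]=d\,[S_\tau].
\]
Thus $c=dc'$ for a cochain $c'$. There are no simplexes of dimension $m+1$, so $c'$ is a cocycle and $H^m(N,N_0;G)=H^m(N,N_0)\otimes G$. This group is killed by $d$, so $c$ is a coboundary. By obstruction theory, the inclusion $N^{(m-2)}\cup N_0\to N[d]$ extends over $N$.
\end{proof}

The pair $(\tau[d],\partial\tau)$ itself satisfies the hypotheses of Proposition \ref{section}, with the same $d$. This allows us to iterate on smaller and smaller scales.

\begin{proposition}\label{contract}
Let $m\ge3$, and let $E$ be a nonempty complex with $\dim E\le m-1$ and $H_{m-1}(E;\z)=0$. There are a compactum $W\supset E$ with $\dim W\le m$ and $\dim_\q W\le m-1$, and a map from the cone over $E$ to $W$ that is the identity on $E$.
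\end{proposition}

\begin{proof}
Let $K_0$ be the cone over $E$. Since $H_m(K_0,E;\z)=H_{m-1}(E;\z)=0$, the group $H^m(K_0,E)$ is finite. Let $d$ be its order. Build a fine sequence in which $K_{j+1}$ is a triangulation of $K_j[d]$, formed in dimension $m$, and $\omega^{j+1}_j=\pi$. Let $W$ be its limit. By (\ref{vanish}) and Proposition \ref{fine}, $\dim W\le m$ and $\dim_\q W\le m-1$. The bonding maps are the identity on $E$, so $E\subset W$.

We define maps $s_j:K_j\to K_{j+1}$ that fix $E$. Proposition \ref{section} applied to $(K_0,E)$ gives $s_0$. For $j\ge1$, the complex $K_j$ is the union of $K_{j-1}^{(m-1)}$ and the subcomplexes $N_\tau=\tau[d]$, where $\tau$ runs over the $m$-simplexes of $K_{j-1}$. Each $N_\tau$ is simply connected and $H^m(N_\tau,\partial\tau)=\z/d\z$. Let $s_j$ be the inclusion on $K_{j-1}^{(m-1)}$. Use Proposition \ref{section} to extend it over each $N_\tau$ as a map into $N_\tau[d]=(\omega^{j+1}_j)^{-1}(N_\tau)$.

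For every $x\in K_j$, the points $\omega^{j+1}_{j-1}s_j(x)$ and $\omega^j_{j-1}(x)$ lie in a common simplex of $K_{j-1}$. Hence $\omega^{j+1}_is_j$ and $\omega^j_i$ are $2^{1-j}$-close for $i<j$. It follows that for each $i$ the maps
\[
\omega^j_i\,s_{j-1}\cdots s_1s_0:K_0\to K_i
\]
converge uniformly as $j\to\infty$. Their limits commute with the bonding maps and are the identity on $E$. They define the required map $K_0\to W$.
\end{proof}

We now construct the pieces of $Y_m$. Fix $m\ge3$. Let $L$ be a complex with $\dim L\le m-1$, let $d\ge1$, and form $L[d]$ in dimension $m-1$. Take disjoint copies of $L$ and $L[d]$, and join their copies of $L^{(m-2)}$ by the cylinder $L^{(m-2)}\times[0,1]$. The result is a polyhedron $\Gamma$ of dimension $\le m-1$. For every $(m-1)$-simplex $\tau$ of $L$ it contains
\[
E_\tau=\tau\cup(\partial\tau\times[0,1])\cup\tau[d].
\]
This set has the homotopy type of $S^{m-2}$ with an $(m-1)$-cell attached by a map of degree $d$. So $H_{m-1}(E_\tau;\z)=0$. Let $C_\tau$ be the cone over $E_\tau$, and let $W_\tau\supset E_\tau$ be given by Proposition \ref{contract}. Attaching these spaces to $\Gamma$ along the sets $E_\tau$, we obtain
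\[
C(L,d)=\Gamma\cup\bigcup_\tau C_\tau,\qquad W(L,d)=\Gamma\cup\bigcup_\tau W_\tau .
\]
The first is a polyhedron. The second is a compactum with
\begin{equation}\label{dimW}
\dim W(L,d)\le m,\qquad\dim_\q W(L,d)\le m-1.
\end{equation}
For a simplex $\sigma$ of $L$ of dimension $\le m-2$, put $C_\sigma=\sigma\times[0,1]$. Then, for every simplex $\sigma$ of $L$, the set $C_\sigma$ is an absolute retract containing $\sigma$, $\sigma[d]$, and $C_{\sigma'}$ for all faces $\sigma'$ of $\sigma$.

Proposition \ref{contract} provides a map $s:C(L,d)\to W(L,d)$ that is the identity on $\Gamma$ and sends $C_\tau$ into $W_\tau$. Retract $\Gamma$ to $L$, using the projection on the cylinder and $\pi$ on $L[d]$. This sends $E_\tau$ into $\tau$, so by the Tietze theorem it extends to a retraction $\rho:W(L,d)\to L$ with $\rho(W_\tau)\subset\tau$. Then
\[
r=\rho s:C(L,d)\to L
\]
is a retraction, and $r(C_\sigma)\subset\sigma$ for all $\sigma$. We fix all these choices once for each pair $(L,d)$.

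Let $P$ be a compact ANR and $g:L\to P$ a map. The adjunction space $P_g=P\cup_gC(L,d)$ is again a compact ANR, and $L[d]$ is embedded in it. Let $r_g:P_g\to P$ be the retraction given by $gr$ on $C(L,d)$. Recall that an {\em $\epsilon$-map} is a map whose fibers have diameter $<\epsilon$. For maps of a compactum this is an open condition.

\begin{proposition}\label{approx}
Let $P$ be a compact metric ANR. For each complex $L$, let a dense set $\mathcal G(L)$ of maps $L\to P$ be given. Let $A$ be a nonempty closed subset of a compactum $X$, with $\dim A\le m-1$ and $\dim_\q A\le m-2$. Then for every $\phi:X\to P$ and $\epsilon>0$ there are a complex $L$ with $\dim L\le\dim A$, an integer $d\ge1$, a map $g\in\mathcal G(L)$ and a map $\psi:X\to P_g$ such that
\begin{itemize}
\item $\psi(A)\subset L[d]$, and $\psi|_A$ is an $\epsilon$-map;
\item $r_g\psi$ is $\epsilon$-close to $\phi$.
\end{itemize}
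\end{proposition}

\begin{proof}
Choose $\delta\in(0,\epsilon/2)$ so that any two $\delta$-close maps into $P$ are joined by a homotopy with tracks of diameter $<\epsilon/2$. Since $P$ is an ANR, there are an $\epsilon$-map $\lambda_0:A\to L$ to a complex with $\dim L\le\dim A$ and a map $g:L\to P$ such that $g\lambda_0$ is at distance $<\delta$ from $\phi|_A$. Subdivide $L$ so that $\diam g(\sigma)<\delta$ for all simplexes $\sigma$, and $\diam\lambda_0^{-1}(\sigma\cup\sigma')<\epsilon$ whenever $\sigma$ meets $\sigma'$. The conditions on $g$ are open, so we may take $g\in\mathcal G(L)$.

Proposition \ref{lifting}, with $k=m-1$ and $R=\q$, gives $d$ and a map $\lambda:A\to L[d]$ with $\lambda(\lambda_0^{-1}(\sigma))\subset\sigma[d]$ for all $\sigma$. The sets $\sigma[d]$ and $\sigma'[d]$ meet only if $\sigma$ and $\sigma'$ do. Hence $\lambda$ is an $\epsilon$-map.

The sets $C_\sigma$ are absolute retracts. So induction on $\dim\sigma$ gives a homotopy in $C(L,d)$ from $\lambda_0$ to $\lambda$ that keeps $\lambda_0^{-1}(\sigma)$ inside $C_\sigma$. In $P_g$ it joins $g\lambda_0$ to $\lambda$, and $r_g$ sends each of its tracks into a set $g(\sigma)$. Precede it by a homotopy in $P$ from $\phi|_A$ to $g\lambda_0$ with tracks of diameter $<\epsilon/2$. We get a homotopy $h$ in $P_g$ from $\phi|_A$ to $\lambda$ whose tracks have $r_g$-images of diameter $<\epsilon$.

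Since $P_g$ is an ANR, $h$ extends to a map
\[
h:(X\times\{0\})\cup(U\times[0,1])\to P_g,\qquad h(x,0)=\phi(x),
\]
where $U$ is an open neighborhood of $A$. After shrinking $U$, all tracks still have $r_g$-images of diameter $<\epsilon$. Take $u:X\to[0,1]$ equal to $1$ on $A$ and with support in $U$. Then $\psi(x)=h(x,u(x))$ is the required map.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{separation}]
Fix $m\ge3$. We construct compact ANRs $P_0\subset P_1\subset\cdots$, compacta $V_0\subset V_1\subset\cdots$, and maps $\iota_j:P_j\to V_j$, each extending the preceding one. Let $P_0$ and $V_0$ be single points.

Once $P_i$ is defined, choose a countable dense set $\mathcal G_i(L)$ of maps $L\to P_i$ for each of the countably many complexes $L$ of dimension $\le m-1$. Enumerate the triples $(L,d,g)$ with $d\ge1$ and $g\in\mathcal G_i(L)$ as $t_{i,0},t_{i,1},\dots$. Fix in advance a sequence of pairs $(i_j,l_j)$, $j\ge0$, with $i_j\le j$, in which every pair of nonnegative integers occurs infinitely often.

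At step $j$ take the triple $(L,d,g)=t_{i_j,l_j}$, regard $g$ as a map into $P_j$, and put
\[
P_{j+1}=P_j\cup_gC(L,d),\qquad V_{j+1}=V_j\cup_{\iota_jg}W(L,d).
\]
Let $\iota_{j+1}$ be $\iota_j$ on $P_j$ and $s$ on $C(L,d)$. Note that $\iota_{j+1}$ is one-to-one on the new copy of $L[d]$. Let $r_j:P_{j+1}\to P_j$ and $\rho_j:V_{j+1}\to V_j$ be the retractions given on the new pieces by $gr$ and $\iota_jg\rho$, respectively. Since $r=\rho s$, we have
\begin{equation}\label{commute}
\rho_j\iota_{j+1}=\iota_jr_j.
\end{equation}

Define $Y_m=\varprojlim(V_j,\rho_j)$. The set $V_{j+1}\setminus V_j$ is homeomorphic to the open subset $W(L,d)\setminus L$ of $W(L,d)$. By (\ref{dimW}) and the countable sum theorem, $\dim V_j\le m$ and $\dim_\q V_j\le m-1$ for all $j$. The same bounds therefore hold for $Y_m$. As the bonding maps are retractions, each $V_j$ embeds naturally in $Y_m$, and the projections $\theta_j:Y_m\to V_j\subset Y_m$ converge uniformly to the identity.

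Now let $X$ and $A=\bigcup A_i$ be as in the theorem. Replacing the $A_i$ by finite unions, we may assume that they increase; we may also assume that they are nonempty. In the space of all maps $X\to Y_m$ with the uniform metric, let $\mathcal M$ be the closure of
\[
\{\iota_i\phi\ :\ i\ge0,\ \phi:X\to P_i\}.
\]
It is a nonempty complete metric space. For $k\ge1$, let $\mathcal M_k$ be the open subset of $\mathcal M$ consisting of the maps that restrict to $1/k$-maps on $A_k$. We claim that $\mathcal M_k$ is dense.

It suffices to approximate a map $\iota_i\phi$ to within $2\eta$, for a given $\eta>0$. Choose $\epsilon\in(0,1/k)$ so that $\iota_i$ sends $\epsilon$-close points to $\eta$-close points. Apply Proposition \ref{approx} to $P_i$, the sets $\mathcal G_i(L)$, the closed set $A_k$, the map $\phi$ and $\epsilon$. It gives a triple $(L,d,g)=t_{i,l}$ and a map $\psi:X\to P_i\cup_gC(L,d)$. Choose $j$ with $(i_j,l_j)=(i,l)$ and so large that $\theta_j$ is $\eta$-close to the identity. Then $P_i\cup_gC(L,d)\subset P_{j+1}$, and we put $f=\iota_{j+1}\psi\in\mathcal M$.

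Since $\psi(A_k)\subset L[d]$ and $\iota_{j+1}$ is one-to-one on $L[d]$, we have $f\in\mathcal M_k$. By (\ref{commute}),
\[
\theta_jf=\rho_j\iota_{j+1}\psi=\iota_jr_j\psi=\iota_ir_g\psi .
\]
This map is $\eta$-close both to $f$ and to $\iota_i\phi$, which proves the claim.

By the Baire theorem, $\bigcap_k\mathcal M_k$ is nonempty. Each of its members is one-to-one on $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y_m$ be the compactum just constructed, and let $X$ be a Boltyanskii compactum of dimension $n\ge m+2$. Take the set $A\subset X$ from Proposition \ref{fibers}. By Theorem \ref{separation}, some map $f:X\to Y_m$ is one-to-one on $A$. Every fiber $F$ of $f$ then satisfies $\dim F\le n-m$ and $\dim_{\z_p}F\le n-m-1$ for all $p$. Proposition \ref{product}, with $S$ the set of all primes, gives
\[
\dim(Y_m\times F)\le m+(n-m)-1=n-1.
\]
So $f$ is exotic. Finally, such compacta $X$ exist by Theorem \ref{realization}, and the Hurewicz theorem applied to $f$ gives $\dim Y_m\ge m$. Hence $\dim Y_m=m$.
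\end{proof}

\begin{proof}[Proof of Corollary \ref{range}]
Part (i) follows from Theorem \ref{main} with $m=3$ and Theorem \ref{known}(i). In (ii), sufficiency is Theorem \ref{main}. For necessity, (\ref{bounds}) gives $2\le m\le n-2$, and Theorem \ref{types}(iii) with $D=B_n$ excludes $m=2$.
\end{proof}

\section{Proof of Theorem \ref{types}}\label{prooftypes}

Part (iii) was proved in Section \ref{cd}, and the last assertion of the theorem follows from (ii), (iii) and (\ref{bounds}). For (i) and (ii) we need a counterpart of Theorem \ref{separation} for $m=2$. Proposition \ref{section} is not available in this dimension, so we assume instead that $X$ itself lifts to the modifications. Such liftings are used in the same way in \cite{DL1,Le}; we alternate them with Proposition \ref{approx}.

\begin{proposition}\label{two}
Let $R\subset\q$ be a subring, $X$ a compactum with $\dim_RX\le1$, and $A\subset X$ a $\sigma$-compact set with $\dim A\le1$. Then there are a compactum $Y$ with $\dim Y\le2$ and $\dim_RY\le1$, and a map $f:X\to Y$ that is one-to-one on $A$.
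\end{proposition}

\begin{proof}
We may assume $A\ne\emptyset$. Write $A=\bigcup_{j\ge0}A_j$ with the $A_j$ compact and increasing, and $A_0$ a point. We construct a fine sequence of complexes $K_j$ of dimension $\le2$, maps $\phi_j:X\to K_j$ and numbers $\delta_j>0$ such that:
\begin{itemize}
\item[(a)] every map at distance $\le\delta_j$ from $\phi_j$ restricts to a $2^{-j}$-map on $A_j$;
\item[(b)] $\omega^{j+1}_i\phi_{j+1}$ and $\omega^j_i\phi_j$ are $2^{-j-1}\delta_i$-close for $i\le j$;
\item[(c)] $\omega^{j+1}_j$ factors through $\pi:K_j[d_j]\to K_j$, where the modification is formed in dimension $2$ and $d_j$ is invertible in $R$.
\end{itemize}

Let $K_0$ be a point. Suppose that the polyhedron $K_j$ and the map $\phi_j$ are defined, and that $\phi_j|_{A_j}$ is a $2^{-j}$-map. Choose $\delta_j$ satisfying (a). Triangulate $K_j$ so that
\[
\diam\omega^j_i(\sigma)<\min\{2^{-j},\,2^{-j-2}\delta_i\}
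\]
for all simplexes $\sigma$ and all $i\le j$. Proposition \ref{lifting} gives $d_j$ and a map $\phi':X\to P=K_j[d_j]$ such that $\pi\phi'(x)$ and $\phi_j(x)$ always lie in a common simplex.

Apply Proposition \ref{approx} with $m=3$ to $\phi'$ and $A_{j+1}$, taking the piecewise linear maps as the dense sets $\mathcal G(L)$. Since $\dim L\le1$, we have $C(L,d)=L\times[0,1]$. So $P_g$ is the mapping cylinder of a piecewise linear map from a graph to $P$, and hence is a polyhedron of dimension $\le2$. Put $K_{j+1}=P_g$, $\phi_{j+1}=\psi$ and $\omega^{j+1}_j=\pi r_g$. Then (c) holds. If $\epsilon$ is small enough, (b) holds and $\phi_{j+1}|_{A_{j+1}}$ is a $2^{-j-1}$-map. This completes the induction.

Let $Y=\varprojlim K_j$. By (c), (\ref{vanish}) and Proposition \ref{fine}, $\dim Y\le2$ and $\dim_RY\le1$. By (b), the maps $\omega^j_i\phi_j$ converge as $j\to\infty$ to a map $f_i:X\to K_i$ at distance $\le\delta_i$ from $\phi_i$. The maps $f_i$ define $f:X\to Y$, and (a) shows that $f$ is one-to-one on $A$.
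\end{proof}

\begin{proof}[Proof of Theorem \ref{types}(ii)]
Let $X$ have type $D$, with $D(\q)=1$. Take $A$ from Proposition \ref{fibers} with $m=2$, and take $f:X\to Y$ from Proposition \ref{two} with $R=\q$. The fibers $F$ of $f$ satisfy $\dim F\le n-2$ and $\dim_{\z_p}F\le n-3$ for all $p$. Proposition \ref{product} gives $\dim(Y\times F)\le n-1$. So $f$ is exotic, and $\dim Y=2$ by (\ref{bounds}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}(i)]
Let $S$ be the nonempty set of primes $p$ with $D(\z_{(p)})=n$, and let $R=\z[1/p:p\in S]$. For $p\in S$ we have $D(p)=(n-1)^+$. Define two dimension types by the following table.
\[
\begin{array}{c|ccc}
&\q&p\in S&q\notin S\\ \hline
D'&1&(n-1)^+&1\\
D''&D(\q)&1^+&D(q)
\end{array}
\]
Their pointwise maximum is $D$. Let $X'$ and $X''$ be compacta of types $D'$ and $D''$. Their disjoint union $X$ then has type $D$.

By Theorem \ref{bockstein}, $X'$ is an $n$-dimensional Boltyanskii compactum with $\dim_RX'=1$. Propositions \ref{fibers} and \ref{two} give a map $f':X'\to Y'$ with $\dim Y'\le2$ and $\dim_RY'\le1$, whose fibers satisfy
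\begin{equation}\label{last}
\dim F\le n-2,\qquad\dim_{\z_p}F\le n-3\quad\text{for }p\in S.
\end{equation}

Next, $\dim X''\le n-1$, so by a theorem of Hurewicz there is a map $X''\to[0,1]^{n-1}$ with $0$-dimensional fibers. Its first coordinate $f'':X''\to[0,1]$ has fibers of dimension $\le n-2$. These fibers also satisfy (\ref{last}), because $\dim_{\z_p}X''=1\le n-3$ for $p\in S$.

The maps $f'$ and $f''$ together give a map from $X$ to the disjoint union $Y$ of $Y'$ and $[0,1]$. We have $\dim Y\le2$ and $\dim_RY\le1$. By (\ref{last}) and Proposition \ref{product} this map is exotic, and $\dim Y=2$ by (\ref{bounds}).
\end{proof}

\end{document}
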